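\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[Theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\subjclass[2020]{53C07, 35B65, 35J70, 35B53, 32L05}
\keywords{Hermitian--Einstein metrics; Parabolic bundles; Normal crossings; Monomial weights; Liouville theorems.}

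\title[Hermitian--Einstein metrics with monomial singularities]{Regularity for Hermitian--Einstein metrics with monomial singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hermitian--Einstein metrics on parabolic bundles near a normal crossing divisor, where the metric degenerates like a diagonal matrix of monomials $\prod_i|w_i|^{2\lambda_i}$ with real exponents. The K\"ahler metric may be smooth or conical, and a strongly parabolic Higgs field is allowed. We prove that the normalized metric and all its logarithmic derivatives are H\"older continuous up to the divisor, crossings included. When the components meet orthogonally, we find the sharp H\"older threshold and the monomial decay of the off-diagonal entries. We show that these rates fail at oblique crossings. The proof uses regularized weights, a blow-up argument and Liouville theorems. As an application, the metric is acceptable, its Chern forms are closed currents, and the curvature appearing in the equation lies in $L^p$ for some $p>2$.
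\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour of Hermitian--Einstein metrics near a divisor with normal crossings. The singularities are those of a parabolic structure: in a suitable frame, the length of each basis vector behaves like a monomial in the distances to the components of the divisor.

On curves, the existence of such metrics goes back to \cite{MS,Sim88,Sim90}. For a smooth curve in a surface we refer to \cite{KM,Biq,LN,SW}, and for normal crossings to \cite{Li,Moc06} and to the recent work \cite{JL}. At a crossing, these constructions control the growth of the metric and give integral bounds on its derivatives.

Finer information is available in some special situations. If the weights are rational and the K\"ahler metric is an orbifold metric of matching order, the solution is smooth on a branched cover \cite{SW}. Along a smooth divisor there are estimates in weighted Sobolev spaces \cite{Biq} and, for suitable cone angles, in H\"older spaces \cite{KZ}. Yang--Mills fields singular along an embedded surface in a four-manifold are analysed in \cite{SS,Rad}. For tame harmonic bundles, where the equation is overdetermined and restricts to curves, Mochizuki \cite{Moc07} proved norm and curvature estimates at normal crossings. For a general Hermitian--Einstein metric, two basic questions were open, to our knowledge. Is the normalized metric continuous at a crossing? Is the metric \emph{acceptable}, that is, is its curvature bounded with respect to the Poincar\'e metric? We answer both in the affirmative.

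Our approach comes from the theory of Cora, Fioravanti, Pagliarin and Vita \cite{CFPV} for scalar equations $\dive(y^aA\nabla v)=\dots$ with a monomial weight $y^a=\prod_iy_i^{a_i}$ in an orthant. They prove estimates up to the corners by regularizing the weight, blowing up around the nearest intersection of faces, and applying a Liouville theorem; see also \cite{Simon}. We carry this scheme over to the Hermitian--Einstein system. In the blow-up limit at an orthogonal crossing, each Fourier mode of each entry of the metric solves one of their equations.

Let $N\ge2$ and $1\le n\le N$. On $\C^{N-n}\times\C^n$ we use coordinates $(x,w)$ and set $D_i=\{w_i=0\}$, $D=\bigcup_iD_i$. Given $\beta\in(0,1]^n$, let
\[
w_i=|w_i|e^{\ii\varphi_i},\qquad y_i=|w_i|^{\beta_i},\qquad m=\min_iy_i,\qquad \omega_\beta=\ii\partial\db\big(|x|^2+|y|^2\big).
\]
Thus $\omega_\beta$ is flat, with cone angle $2\pi\beta_i$ along $D_i$. We write $U_\rho=\{|x|<\rho,\ \max_iy_i<\rho\}$ and $U^*_\rho=U_\rho\setminus D$. Let $\V$ be the family formed by the real coordinate fields in the $x$-variables and by the fields $y_i\partial_{y_i}$ and $\partial_{\varphi_i}$. The last two are said to be \emph{normal to $D_i$}. The fields in $\V$ commute, and their flows are holomorphic.

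\begin{ass}\label{ass}
Let $\omega$ be a K\"ahler metric on $U_1^*$. We assume that:
\begin{enumerate}
\item[$i)$] $L^{-1}\omega_\beta\le\omega\le L\omega_\beta$ for some $L\ge1$;
\item[$ii)$] every iterated Lie derivative of $\omega$ along fields in $\V$ is bounded with respect to $\omega_\beta$.
\end{enumerate}
We say that $\omega$ is \emph{orthogonal} if, in addition,
\begin{enumerate}
\item[$iii)$] for some $\tau>0$ and all $i\ne j$,
\[
|\nabla\omega|\le Cm^{\tau-1},\qquad |\langle dw_i,dw_j\rangle_\omega|\le C(y_i+y_j)^\tau|dw_i|_\omega|dw_j|_\omega,
\]
where $\nabla$ is the Levi-Civita connection of $\omega_\beta$.
\end{enumerate}
\end{ass}

A smooth K\"ahler metric satisfies $i)$ and $ii)$ with $\beta_i=1$. It is orthogonal when $n=1$ or when the components of $D$ meet at right angles. The usual conical metrics $\omega_X+\eps\,\ii\partial\db\sum_i|\sigma_i|^{2\beta_i}$, with $\omega_X$ smooth, $\sigma_i$ a defining section of $D_i$ and $\beta_i<1$, satisfy all three conditions. Condition $iii)$ is the counterpart of the orthogonality condition of \cite{CFPV}.

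Let $E$ be the holomorphic bundle with frame $e_1,\dots,e_r$, and fix weights $\lambda^1,\dots,\lambda^r\in[0,1)^n$. The model metric $h_0$ makes the frame orthogonal, with
\[
|e_j|_{h_0}=\prod_{i=1}^n|w_i|^{\lambda^j_i}.
\]
This is the local form of a locally abelian parabolic bundle \cite{IS}. Let $\Phi$ be a \emph{strongly parabolic} Higgs field, possibly zero. This means that
\[
\Phi e_k=\sum_j\Big(\sum_aA^a_{jk}\,dx_a+\sum_iB^i_{jk}\frac{dw_i}{w_i}\Big)e_j
\]
with coefficients holomorphic in $U_1$, that all the coefficients with indices $jk$ vanish on $D_l$ if $\lambda_l^j<\lambda_l^k$, and that $B^i_{jk}$ also vanishes on $D_i$ if $\lambda^j_i=\lambda^k_i$. We consider smooth Hermitian metrics $h$ on $E$ over $U_1^*$ solving
\begin{equation}\label{eq:HE}
\ii\Lambda_\omega\big(F_h+[\Phi,\Phi^{*h}]\big)=c\,\mathrm{Id},\qquad c\in\R.
\end{equation}
We say that $h$ is \emph{adapted} if, locally in $U_1$ and for every $\eps>0$,
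\[
C_\eps^{-1}|w_1\cdots w_n|^{\eps}h_0\le h\le C_\eps|w_1\cdots w_n|^{-\eps}h_0 .
\]
This holds if $h$ and $h_0$ are mutually bounded, as they are in the constructions based on \cite{Sim88}.

The normalized metric is the endomorphism $s=h_0^{-1}h$. We identify it with its matrix in the unit frame $e_j/|e_j|_{h_0}$, and we differentiate it with the flat Chern connection $\nabla$ of $h_0$. Set
\[
\mu^{jk}=\lambda^j-\lambda^k,\qquad \nu^{jk}_i=\frac{\dist(\mu^{jk}_i,\Z)}{\beta_i},\qquad \gamma_*=\min\{1,\nu_*\},
\]
where $\nu_*$ is the smallest nonzero number among the $\nu_i^{jk}$ (and $\nu_*=\infty$ if there is none). Our main result is the following.

\begin{Theorem}[Regularity at normal crossings]\label{thm1}
Let $\omega$ satisfy Assumption \ref{ass} and let $h$ be an adapted solution to \eqref{eq:HE}. Let $\rho<1$, $q\ge0$, $V_1,\dots,V_q\in\V$ and $v=\nabla_{V_1}\cdots\nabla_{V_q}s$.
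\begin{enumerate}
\item[$i)$] Both $s$ and $s^{-1}$ are bounded in $U_\rho^*$. There is $\gamma\in(0,\gamma_*]$, depending only on $N,L,\beta$ and the weights, such that $v\in C^{0,\alpha}(U_\rho)$ for every $\alpha\in(0,\gamma)$. The entry $v_{jk}$ vanishes on $D_i$ if $\lambda_i^j\ne\lambda_i^k$, and
\begin{equation}\label{eq:main1}
|v|\le Cy_i^\alpha\qquad\text{if one of the fields $V_1,\dots,V_q$ is normal to }D_i.
\end{equation}
\item[$ii)$] If $\omega$ is orthogonal, one can take $\gamma=\gamma_*$. Moreover, for every $\theta<1$,
\begin{equation}\label{eq:main2}
|v_{jk}|\le C\prod_{i=1}^n|w_i|^{\theta\dist(\lambda_i^j-\lambda_i^k,\,\Z)}\qquad\text{in }U_\rho^*.
\end{equation}
\end{enumerate}
\end{Theorem}

The proof has three parts.
\begin{enumerate}
\item[$i)$] We classify entire harmonic functions with prescribed holonomy around $D$. The sharp form of this Liouville theorem is reduced to equations with monomial weights. See Section \ref{S:liouville}.
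\item[$ii)$] We prove a linear gradient estimate with respect to a regularized monomial weight, uniformly in the regularization, by blow-up. See Section \ref{S:stable}.
\item[$iii)$] We obtain a first H\"older estimate for $s$ by the method of Giaquinta and Hildebrandt \cite{GH}. We then apply the linear estimate repeatedly, to $s$ and to its difference quotients. See Sections \ref{S:first} and \ref{S:higher}.
\end{enumerate}

The theorem is local. It requires no rationality of the weights and no relation between the weights and the cone angles. It does not cover parabolic structures that are not locally abelian, or Higgs fields with nonzero graded residues, and we make no claim at the endpoints $\alpha=\gamma_*$ and $\theta=1$.

In Section \ref{S:appl} we deduce that $h$ is acceptable, that its Chern forms extend to closed currents, and that $F_h+[\Phi,\Phi^{*h}]\in L^p$ for some $p>2$ (Corollary \ref{cor}). Finally, we give examples showing that the exponents in Theorem \ref{thm1}, $ii)$ cannot be increased in general, and that at oblique crossings $\gamma$ and $p-2$ must be allowed to be arbitrarily small (Proposition \ref{prop:ex}).

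\subsection*{Notation}
\begin{itemize}[left=0pt]
\item[$-$] Balls $B_R(p)$, averages and H\"older spaces refer to the real chart $z=(x,y_1e^{\ii\varphi_1},\dots,y_ne^{\ii\varphi_n})\in\R^{2N}$. In this chart $\omega_\beta$ is uniformly equivalent to the Euclidean metric. Norms of tensors are taken with respect to $\omega_\beta$ and $h_0$.
\item[$-$] For $a\in\R^n$ we write $y^a=\prod_iy_i^{a_i}$ and $\langle a\rangle=\sum_ia_i$.
\item[$-$] A \emph{Whitney ball} at $z\notin D$ is a ball centered at $z$ whose radius is a small fixed multiple of $m(z)$. On it we use the flat coordinates $(x,w_1^{\beta_1},\dots,w_n^{\beta_n})$ and a parallel frame. By Assumption \ref{ass}, once the ball is rescaled to unit size, $\omega$ and its Lie derivatives along $\V$ are uniformly bounded in every $C^k$.
\item[$-$] Constants $C$ may change from line to line, and may depend on the radius $\rho<1$ of the set $U_\rho$ on which an estimate is stated.
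\end{itemize}

\section{Functional framework}\label{S:ff}

\subsection{Twisted functions}
For $\mu\in(-1,1)^n$, let $\LL_\mu$ be the trivial Hermitian line bundle over $\C^N\setminus D$ with the flat connection $\nabla=d+\ii\sum_i\mu_i\,d\varphi_i$. Set $\nu(\mu)_i=\dist(\mu_i,\Z)/\beta_i$. In the unit frame we have $\operatorname{End}E=\bigoplus_{j,k}\LL_{\mu^{jk}}$. We split $\nabla=\partial+\db$ and, for $\omega=\ii g_{a\bar b}\,d\zeta^a\wedge d\bar\zeta^b$ in holomorphic coordinates $\zeta$, we write $\Delta=g^{a\bar b}\partial_a\partial_{\bar b}$. In a parallel frame, $\Delta$ is a constant multiple of the Laplace--Beltrami operator.

\begin{Lemma}\label{L:holder}
Let $\alpha\in(0,1)$, $\theta\ge0$, $\rho'<\rho\le1$ and $\nu=\nu(\mu)$. Let $u$ be a smooth section of $\LL_\mu$ with $|\nabla u|\le y^{\theta\nu}m^{\alpha-1}$ in $U_\rho^*$. Then $[u]_{C^{0,\alpha}(U_{\rho'})}\le C$, and
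\begin{equation}\label{eq:vanish}
|u|\le Cy^{\theta\nu}y_i^\alpha\qquad\text{for every $i$ such that }\mu_i\ne0 .
\end{equation}
\end{Lemma}

\begin{proof}
It suffices to prove \eqref{eq:vanish} when $y_i$ is the smallest coordinate with $\mu_i\neq0$. Replace each $y_l$ by $\max\{y_l,t\}$, and let $t$ run from $m$ to $y_i$. Only coordinates with $\nu_l=0$ move, so $|u|$ changes by at most $Cy^{\theta\nu}y_i^\alpha$. At the endpoint $m=y_i$. Parallel transport once around $D_i$ then gives $|e^{2\pi\ii\mu_i}-1||u|\le Cy^{\theta\nu}y_i^\alpha$, and \eqref{eq:vanish} follows.

Consequently $|du|\le Cm^{\alpha-1}$. Given two points at a small distance $d$, we increase all their coordinates $y_l$ by $2d$. The new points are joined by a path of length $Cd$ on which $m\ge d$. Integrating $|du|$ along the three paths gives the H\"older bound.
\end{proof}

We shall often use the following standard interpolation inequality. If $f$ is defined on a ball of fixed radius and each of its derivatives is bounded, then at the center of the ball
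\begin{equation}\label{eq:interp}
|D^qf|\le C(\sup|f|)^{1-\eps}\qquad\text{for all }q\ge1,\ \eps\in(0,1),
\end{equation}
where $C$ depends on $q$, $\eps$ and finitely many of these bounds.

\subsection{Subsolutions}
Here only Assumption \ref{ass}, $i)$ is needed. In the chart $z$, up to a factor bounded above and below, $\Delta$ is a uniformly elliptic operator in divergence form with measurable coefficients. The set $D$ has zero capacity. Hence, if $\sigma\ge0$ is bounded and $\Delta\sigma\ge f\ge0$ in $B_{4t}\setminus D$, then $f$ is locally integrable and the inequality holds weakly across $D$. For such subsolutions,
\begin{gather}
\sup_{B_{t/2}}\sigma\le C\fint_{B_t}\sigma,\label{eq:moser}\\
t^{2-2N}\int_{B_t}f\le C\Big(\sup_{B_{4t}}\sigma-\sup_{B_t}\sigma\Big).\label{eq:green}
\end{gather}
The first bound is the local maximum principle \cite[Chapter 8]{GT}. For the second, note that $\sup_{B_{4t}}\sigma-\sigma$ dominates the Green potential of $f$ in $B_{4t}$, and that the Green function is at least $C^{-1}t^{2-2N}$ on $B_t\times B_t$ \cite{LSW}.

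We call $B_R(p)$ \emph{centered} if $I=\{i: p\in D_i\}$ is not empty and $y_i(p)\ge2R$ for all $i\notin I$. On such a ball $m=\min_{i\in I}y_i$. The angles $\varphi_i$ with $i\notin I$ are single valued there, and we remove them from $\nabla$ by a change of gauge. The parallel sections of $\LL_\mu$ are then the constants if $\mu_i=0$ for all $i\in I$, and are zero otherwise. Let $\Pi_t$ be the $L^2(B_t(p))$-projection onto parallel sections.

\begin{Lemma}\label{L:scale}
Let $B_R(p)$ be centered. Let $u$ be a bounded smooth section of a finite sum of bundles $\LL_\mu$ over $B_R(p)\setminus D$, and let $\sigma\ge0$ be bounded, with $\Delta\sigma\ge|\nabla u|^2$. Then for every integer $q\ge1$ there is $t\in[4^{-q}R,R/4]$ such that
\[
\fint_{B_t(p)}|u-\Pi_tu|^2\le\frac Cq\sup_{B_R(p)}\sigma .
\]
\end{Lemma}

\begin{proof}
Summing \eqref{eq:green} over $t=R/4,\dots,4^{-q}R$, we find one of these radii for which $t^2\fint_{B_t}|\nabla u|^2\le Cq^{-1}\sup\sigma$. It remains to check that $\int_{B_t}|u-\Pi_tu|^2\le Ct^2\int_{B_t}|\nabla u|^2$. For the components with trivial holonomy this is the Poincar\'e inequality. If $\mu_i\ne0$ for some $i\in I$, we integrate over the circles around $D_i$ the inequality
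\[
\int_0^{2\pi}|(\partial_{\varphi_i}+\ii\mu_i)u|^2\,d\varphi_i\ge\dist(\mu_i,\Z)^2\int_0^{2\pi}|u|^2\,d\varphi_i,
\]
and use that $y_i\le t$ in $B_t(p)$.
\end{proof}

\subsection{The equation for the normalized metric}
We have $F_h=\db(s^{-1}\partial s)$ and $\Phi^{*h}=s^{-1}\Phi^*s$, where $*$ is the adjoint with respect to $h_0$. Therefore \eqref{eq:HE} gives
\begin{align}
\Delta s&=g^{a\bar b}\big(\partial_{\bar b}s\,s^{-1}\partial_as+s\Phi_as^{-1}\Phi_b^*s-\Phi_b^*s\Phi_a\big)-cs,\label{eq:s}\\
\Delta (s^{-1})&=g^{a\bar b}\big(\partial_a(s^{-1})\,s\,\partial_{\bar b}(s^{-1})+s^{-1}\Phi_b^*s\Phi_as^{-1}-\Phi_as^{-1}\Phi_b^*\big)+cs^{-1}.\label{eq:sinv}
\end{align}
In each formula, the first two terms on the right are nonnegative Hermitian endomorphisms.

By the vanishing conditions on $\Phi$, its coefficients with indices $jk$ in the unit frame are bounded by $Cy^{\nu^{jk}}$. The coefficient of $dw_i/w_i$ carries an additional factor $|w_i|\le y_i$ when $\nu^{jk}_i=0$. Since $|dw_i/w_i|\le C/y_i$, we obtain
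\begin{equation}\label{eq:Phi}
|\Phi_{jk}|\le Cy^{\theta\nu^{jk}}m^{\alpha-1}\qquad\text{for }\theta\in[0,1),\quad 0<\alpha\le\min\{1,(1-\theta)\nu_*\}.
\end{equation}
Moreover, $|\Phi(V)|\le C$ for $V\in\V$, and $|\Phi(V)|\le Cy_i^{\gamma_*}$ if $V$ is normal to $D_i$. Lie derivatives along $\V$ preserve the vanishing conditions, so they satisfy the same bounds. Finally, since $\log y_i$ is pluriharmonic,
\begin{equation}\label{eq:barrier}
\Delta y_i^{2\gamma_*}=4\gamma_*^2\,y_i^{2\gamma_*}|\partial\log y_i|^2_\omega\ge C^{-1}y_i^{2\gamma_*-2}.
\end{equation}

\section{Liouville Theorem for twisted harmonic functions}\label{S:liouville}

The blow-up limits of the next section are classified by the following result.

\begin{Theorem}[Liouville Theorem]\label{T:liouville}
Let $\omega$ be a K\"ahler metric on $\C^N\setminus D$ with $L^{-1}\omega_\beta\le\omega\le L\omega_\beta$. Let $u$ be a smooth section of $\LL_\mu$ over $\C^N\setminus D$ such that
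\[
\Delta u=0,\qquad |u|\le C(1+|z|)^\kappa,\qquad\kappa\ge0 .
\]
Then $\nabla u=0$ in each of the following cases:
\begin{enumerate}
\item[$i)$] $\kappa<\gamma_0$, where $\gamma_0>0$ depends only on $N,L,\beta,\mu$;
\item[$ii)$] $\omega=\omega_\beta$, and either $\mu=0$ and $\kappa<1$, or $\mu\ne0$ and $\kappa<\langle\nu(\mu)\rangle$.
\end{enumerate}
\end{Theorem}

We first record the result from \cite{CFPV} that we need. Let $B_R^+$ be the intersection of the ball of radius $R$ in $\R^d$, $d\ge2$, with the orthant $\R^{d-n}\times(0,\infty)^n$.

\begin{Proposition}[\cite{CFPV}]\label{P:CFPV}
Let $a\in[1,\infty)^n$. Let $v$ be a smooth solution to $\dive(y^a\nabla v)=0$ in $B_R^+$ with $\int_{B_R^+}y^a(|v|^2+|\nabla v|^2)<\infty$. Then
\[
\sup_{B^+_{R/2}}\big(|v|+R|\nabla v|\big)\le C(d,a)\Big(R^{-d-\langle a\rangle}\int_{B_R^+}y^a|v|^2\Big)^{1/2}.
\]
\end{Proposition}

Indeed, by \cite[Section 3.2]{CFPV}, $v$ belongs to the weighted energy space, and the faces of the orthant have zero capacity because $a_i\ge1$. So $v$ is a weak solution to the conormal problem. The bound is then \cite[Theorem 1.1, $ii)$]{CFPV} for the identity matrix and zero data, after scaling.

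\begin{proof}[Proof of Theorem \ref{T:liouville}]
For every parallel section $P$ we have $\Delta|u-P|^2\ge C^{-1}|\nabla u|^2$. In particular, $\nabla u\in L^2_{\rm loc}(\C^N)$.

$i)$ Let $\E(R)=\inf_P\sup_{B_R(0)}|u-P|^2$, where $P$ ranges over parallel sections. We apply Lemma \ref{L:scale} with $\sigma=C|u-P|^2$, and then \eqref{eq:moser} to $|u-\Pi_tu|^2$. This gives $\E(4^{-q}R/2)\le Cq^{-1}\E(R)$. Fix $q$ with $C/q\le1/2$, and define $\gamma_0$ by $(4^{-q}/2)^{2\gamma_0}=1/2$. Iterating, we get $\E(t)\le C(t/R)^{2\gamma_0}R^{2\kappa}$ for $R\ge\max\{1,t\}$. Letting $R\to\infty$ shows that $u$ is parallel.

$ii)$ For $l\in\Z^n$, let $u_l(x,y)$ be the Fourier coefficient of $e^{\ii l\cdot\varphi}$ in $u$, and set $b_i=|l_i+\mu_i|/\beta_i$. Then
\[
\Delta_xu_l+\sum_{i=1}^n\Big(\partial^2_{y_i}+\frac1{y_i}\partial_{y_i}-\frac{b_i^2}{y_i^2}\Big)u_l=0,
\]
where $\Delta_x$ is the Euclidean Laplacian. Hence $v=y^{-b}u_l$ solves $\dive(y^a\nabla v)=0$ with $a_i=1+2b_i$, in an orthant of dimension $d=2N-n$. We have
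\[
y^a\big(|v|^2+|\nabla v|^2\big)\le Cy_1\cdots y_n\Big(|u_l|^2+|\nabla u_l|^2+\sum_i\frac{b_i^2}{y_i^2}|u_l|^2\Big),
\]
and the right hand side is locally integrable because $\nabla u\in L^2_{\rm loc}$. By Proposition \ref{P:CFPV} and the growth of $u$,
\[
\sup_{B^+_{R/2}}\big(|v|+R|\nabla v|\big)\le CR^{\kappa-\langle b\rangle}\qquad\text{for }R\ge1 .
\]
If $\mu\ne0$, then $\langle b\rangle\ge\langle\nu(\mu)\rangle>\kappa$ for every $l$, so $u=0$. If $\mu=0$, then $\langle b\rangle\ge1>\kappa$ for $l\ne0$, so $u=u_0$. The same bound with $b=0$ gives $\nabla u_0=0$.
\end{proof}

From now on, $\gamma_0$ denotes the minimum of $\gamma_*$ and of the exponents in Theorem \ref{T:liouville}, $i)$ for the finitely many data $(\beta_i,\mu^{jk}_i)_{i\in I}$ with $\emptyset\ne I\subset\{1,\dots,n\}$. We call a pair $(\theta,\alpha)$ \emph{admissible} in either of the following cases:
\begin{enumerate}
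\item[(a)] $\theta=0$ and $0<\alpha<\gamma_0$;
\item[(b)] $\omega$ is orthogonal, $0\le\theta<1$ and $0<\alpha<\min\{1,(1-\theta)\nu_*\}$.
\end{enumerate}
Note that \eqref{eq:Phi} holds for every admissible pair.

\section{Regularity estimates}\label{S:regularity}

Throughout this section the hypotheses of Theorem \ref{thm1} are in force.

\subsection{\texorpdfstring{$L^\infty$}{Uniform} bounds and a first H\"older estimate}\label{S:first}

\begin{Lemma}\label{L:bounded}
For every $\rho<1$, the sections $s$ and $s^{-1}$ are bounded in $U_\rho^*$, and $|\nabla^qs|\le C_qm^{-q}$ for all $q\ge1$.
\end{Lemma}

\begin{proof}
As in \cite[Lemma 3.1]{Sim88}, equation \eqref{eq:s} and the Cauchy--Schwarz inequality give $\Delta\log\tr s\ge-|c|-C|\Phi|^2$. By \eqref{eq:Phi}, the right hand side is at least $-Cm^{2\gamma_*-2}$. Hence, by \eqref{eq:barrier},
\[
f_\eps=\log\tr s+C\sum_iy_i^{2\gamma_*}+\eps\sum_i\log y_i
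\]
is subharmonic off $D$, for a large $C$ and all $\eps>0$. Since $h$ is adapted, $f_\eps^+$ vanishes near $D$, and $f_\eps^+\le C+C\sum_i|\log y_i|$ uniformly in $\eps$. Thus \eqref{eq:moser} bounds $f_\eps$ from above, uniformly in $\eps$. Letting $\eps\to0$, we find that $s$ is bounded. The argument for $s^{-1}$ is the same, using \eqref{eq:sinv}.

By \cite[Proposition 1]{BS}, a Hermitian matrix function $s$ for which $s$, $s^{-1}$ and $\Lambda_\omega\db(s^{-1}\partial s)$ are bounded satisfies interior $C^{1,1/2}$ estimates, depending only on these bounds and on the geometry of $\omega$. We apply this on rescaled Whitney balls, where $m^2|\Phi|^2\le C$. The Schauder estimates for \eqref{eq:s} then bound all higher derivatives.
\end{proof}

\begin{Lemma}\label{L:first}
For every $\rho<1$ there is $\alpha_0>0$ such that $|\nabla s|\le Cm^{\alpha_0-1}$ in $U_\rho^*$.
\end{Lemma}

\begin{proof}
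Fix $\rho_1\in(\rho,1)$ and $K$ such that $K^{-1}\le s\le K$ in $U^*_{\rho_1}$.

\emph{Step 1. Decay on centered balls.} Let $B_R(p)\subset U_{\rho_1}$ be centered. For a parallel Hermitian section $P$ with $K^{-1}\le P\le K$, consider Donaldson's function \cite{Don}
\[
\sigma_P=\tr\big(P^{-1}s+Ps^{-1}\big)-2r=\tr\big((s-P)s^{-1}(s-P)P^{-1}\big).
\]
It is comparable to $|s-P|^2$. By \eqref{eq:s}--\eqref{eq:barrier}, if $\psi$ is a large multiple of $\sum_{i\in I}y_i^{2\gamma_*}$, then
\[
\Delta(\sigma_P+\psi)\ge C^{-1}|\nabla s|^2\qquad\text{in }B_R(p)\setminus D.
\]
Let $\E(t)=\inf_P\sup_{B_t(p)}\sigma_P$. The projection $\Pi_ts$ is a block diagonal part of the average of $s$, so it again lies between $K^{-1}$ and $K$. For $R'\le R$, apply Lemma \ref{L:scale} in $B_{R'}(p)$ and then \eqref{eq:moser} to $\sigma_{\Pi_ts}+\psi$. We obtain
\[
\E(4^{-q}R'/2)\le\frac Cq\,\E(R')+C(R')^{2\gamma_*}.
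\]
Fixing $q$ large and iterating, we find $\delta>0$ such that $\E(t)\le C(t/R)^{2\delta}$ for all $t\le R$.

\emph{Step 2. Choice of the center.} Let $z\in U_\rho^*$. By Lemma \ref{L:bounded}, we may assume that $m=m(z)$ is small. Order the coordinates of $z$ so that $y_1\le\dots\le y_n$, and put $y_{n+1}=1$. The product of the ratios $y_k/y_{k+1}$ equals $m$, so $y_k\le m^{1/n}y_{k+1}$ for some $k$. Let $p$ be the projection of $z$ onto $D_1\cap\dots\cap D_k$, and let $R$ be a small fixed multiple of $y_{k+1}$. Then $B_R(p)$ is centered, and $B_{(n+1)y_k}(p)$ contains a Whitney ball at $z$. By Step 1, $|s-P|\le Cm^{\delta/n}$ on this Whitney ball for some parallel $P$. Lemma \ref{L:bounded} and \eqref{eq:interp} give $m|\nabla s(z)|\le Cm^{\delta/(2n)}$.
\end{proof}

\subsection{Stable gradient estimates}\label{S:stable}

The next proposition is the central linear estimate. Its proof follows the blow-up scheme of \cite[Section 6]{CFPV}. Here it is the weight in the norm that is regularized.

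\begin{Proposition}\label{P:linear}
Let $\mu=\mu^{jk}$ and $\nu=\nu^{jk}$. Let $(\theta,\alpha)$ be admissible, $0<\alpha_0\le\alpha$ and $\rho'<\rho<1$. There is a constant $C$ with the following property. If $u$ is a smooth section of $\LL_\mu$ over $U_\rho^*$ such that
\[
|u|\le1,\qquad|\Delta u|\le y^{\theta\nu}m^{\alpha-2},\qquad \s\!\!\!\!\quad\sup_{U_\rho^*}m^{1-\alpha_0}|\nabla u|<\infty,
\]
then $|\nabla u|\le Cy^{\theta\nu}m^{\alpha-1}$ in $U^*_{\rho'}$.
\end{Proposition}

\begin{proof}
Let $d(z)=\rho-\max\{|x|,y_1,\dots,y_n\}$ and $A=1+\theta\langle\nu\rangle$. For $\eps\in(0,1]$, set
\[
W_\eps=y^{\theta\nu}m^{\alpha-1}+\eps\,m^{\alpha_0-1},\qquad M_\eps(u)=\sup_{U_\rho^*}\frac{d^A|\nabla u|}{W_\eps}.
\]
The last hypothesis makes $M_\eps(u)$ finite. It suffices to bound it independently of $u$ and $\eps$. Suppose instead that $M_\ell=M_{\eps_\ell}(u_\ell)\to\infty$, and choose points $z_\ell$ at which the quotient is at least $M_\ell/2$. Write $m_\ell=m(z_\ell)$.

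\emph{Step 1. Blow-up.} Interior estimates give $|\nabla u_\ell|\le C/\min\{m,d\}$, while $W_\eps\ge m^{A-1}$. So the quotient is bounded where $m/d$ is bounded below, and therefore $m_\ell/d(z_\ell)\to0$. After passing to a subsequence, there is a nonempty set $I$ such that $y_i(z_\ell)/m_\ell$ converges for $i\in I$ and tends to infinity for $i\notin I$. We introduce the holomorphic coordinates
\[
\frac{x-x(z_\ell)}{m_\ell},\qquad\frac{w_i^{\beta_i}-w_i^{\beta_i}(z_\ell)}{m_\ell}\quad(i\notin I),\qquad\frac{w_i}{m_\ell^{1/\beta_i}}\quad(i\in I).
\]
The first two groups form the new $x$-variables. The rescaled domains exhaust the model space whose divisor has the components $D_i$, $i\in I$. We denote the new quantities by $y'$, $m'$, $z'$, and the restriction of a vector to the indices in $I$ by a subscript $I$.

In these coordinates $m_\ell^{-2}\omega_\beta$ equals $\omega_{\beta_I}$. By Assumption \ref{ass}, a subsequence of $m_\ell^{-2}\omega$ converges smoothly off the divisor to a K\"ahler metric $\omega_\infty$, with $L^{-1}\omega_{\beta_I}\le\omega_\infty\le L\omega_{\beta_I}$. After a change of gauge the bundle is $\LL_{\mu_I}$. Define
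\[
v_\ell=\frac{u_\ell-P_\ell}{m_\ell|\nabla u_\ell(z_\ell)|},
\]
where $P_\ell$ is the constant $u_\ell(z_\ell)$ if $\mu_I=0$, and $P_\ell=0$ otherwise.

\emph{Step 2. The limit.} On compact sets, $d/d(z_\ell)\to1$ and $y_i/y_i(z_\ell)\to1$ for $i\notin I$. Also $y_i/y_i(z_\ell)\le y_i'$ for $i\in I$. By the choice of $z_\ell$, on each compact set off the divisor and for $\ell$ large, the rescaled derivatives satisfy
\begin{equation}\label{eq:growthgrad}
|\nabla v_\ell|\le3\big((y')^{\theta\nu_I}(m')^{\alpha-1}+(m')^{\alpha_0-1}\big),\qquad|\Delta v_\ell|\le C/M_\ell .
\end{equation}
The sections $v_\ell$ are locally bounded off the divisor. This follows from the normalization if $\mu_I=0$, and from the nontrivial holonomy otherwise. By interior estimates, a subsequence converges in $C^1_{\rm loc}$ off the divisor to an $\omega_\infty$-harmonic section $v$. The rescaled points $z_\ell$ converge to a point with $m'=1$, and there $|\nabla v|=1$.

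Let $\kappa=\theta\langle\nu_I\rangle+\alpha$. For $R\ge1$, \eqref{eq:growthgrad} gives $|\nabla v|\le CR^{\kappa-\alpha_0}(m')^{\alpha_0-1}$ in $U_{2R}^*$. Lemma \ref{L:holder}, after scaling, yields $|v|\le C(1+|z'|)^\kappa$.

\emph{Step 3. Conclusion.} In case (a) we have $\kappa<\gamma_0$, and Theorem \ref{T:liouville}, $i)$ gives $\nabla v=0$, a contradiction.

In case (b), Assumption \ref{ass}, $iii)$ shows that $\omega_\infty$ has constant coefficients in the flat coordinates $x'$, $\xi_i=(w_i')^{\beta_i}$, and that the forms $d\xi_i$, $i\in I$, are mutually orthogonal. If $\beta_i<1$, the constant $\langle d\xi_i,dx'_a\rangle$ is multiplied by $e^{2\pi\ii\beta_i}\ne1$ along a loop around $D_i$, so it vanishes. By subtracting from each $x'_a$ a linear combination of the $w_i'$ with $\beta_i=1$, we make all the $dx_a'$ orthogonal to all the $d\xi_i$. After a linear change of $x'$ and a dilation of each $w'_i$, we get $\omega_\infty=\omega_{\beta_I}$. These changes preserve the divisor, the connection and the growth of $v$.

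If $\mu_I=0$, then $\kappa=\alpha<1$. Otherwise $\alpha<(1-\theta)\langle\nu_I\rangle$, that is, $\kappa<\langle\nu_I\rangle$. In both cases Theorem \ref{T:liouville}, $ii)$ gives $\nabla v=0$, again a contradiction.
\end{proof}

\subsection{Sharp decay and higher-order estimates}\label{S:higher}

In the two iterations below, the domain shrinks finitely many times. This is harmless, since $\rho<1$ is arbitrary.

\begin{Lemma}\label{L:sharp}
For every admissible pair $(\theta,\alpha)$ and every $\rho<1$,
\begin{equation}\label{eq:A}
|\nabla s_{jk}|\le Cy^{\theta\nu^{jk}}m^{\alpha-1}\qquad\text{in }U_\rho^*,\quad\text{for all }j,k.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $|\nabla s|\le Cm^{\alpha'-1}$ with $\alpha'<\alpha$. Then \eqref{eq:s} and \eqref{eq:Phi} give $|\Delta s|\le Cm^{2\alpha'-2}$, and Proposition \ref{P:linear} improves $\alpha'$ to $\min\{2\alpha',\alpha\}$. Starting from Lemma \ref{L:first}, we reach \eqref{eq:A} for the pair $(0,\alpha)$.

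Now suppose that \eqref{eq:A} holds for $(\theta',\alpha)$, with $\theta'<\theta$. By Lemmas \ref{L:holder} and \ref{L:bounded}, $|s_{jk}|\le Cy^{\theta'\nu^{jk}}$. The triangle inequality $\nu_i^{jk}\le\nu_i^{jl}+\nu_i^{lk}$ shows that this bound is preserved by matrix products. It also holds for $s^{-1}$. Indeed, $\det s$ is bounded below, and for $j\ne k$ every term of the cofactor that gives $(s^{-1})_{jk}$ contains a chain $s_{jl_1}s_{l_1l_2}\cdots s_{l_qk}$. Thus \eqref{eq:s} and \eqref{eq:Phi} yield
\[
|\Delta s_{jk}|\le Cy^{\theta'\nu^{jk}}m^{2\alpha-2}\le Cy^{\theta''\nu^{jk}}m^{\alpha-2},
\]
provided that $\theta'\le\theta''\le\theta$ and $(\theta''-\theta')\max_{j,k}\langle\nu^{jk}\rangle\le\alpha$. Proposition \ref{P:linear} gives \eqref{eq:A} for $(\theta'',\alpha)$, and after finitely many steps we reach $\theta$.
\end{proof}

By a \emph{derivative of length $q$} we mean a section $\nabla_{V_1}\cdots\nabla_{V_q}s$ with $V_1,\dots,V_q\in\V$. Given $V\in\V$, we denote by $u_t$ the pull-back of $u$ by the flow of $V$, with the fibres identified by parallel transport. Since the flow is holomorphic and $\nabla$ is flat, this operation commutes with $\partial$ and $\db$.

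\begin{Lemma}\label{L:conormal}
Derivatives of $s$ of every length are bounded in $U_\rho^*$, for every $\rho<1$.
\end{Lemma}

\begin{proof}
We say that $u$ has \emph{order $\alpha$} if it is bounded and $|\nabla^ku|\le C_km^{\alpha-k}$ for all $k\ge1$. We prove by induction on $q$ that every derivative of length at most $q$ has some positive order. For $q=0$ this follows from Lemmas \ref{L:bounded} and \ref{L:sharp}, and from \eqref{eq:interp} on Whitney balls.

Assume that all derivatives of length at most $q$ have order $\alpha$, where $\alpha<\gamma_0$ and $1/\alpha$ is not an integer. Let $v$ have length $q$ and let $V\in\V$.

\emph{Step 1. The equation for the differences.} Differentiating \eqref{eq:s} gives $\Delta v=f-cv$. Each term of $f$ is the contraction of $\omega^{-1}$, or of one of its iterated Lie derivatives, with one of the following:
\begin{itemize}
\item[$-$] a form $\partial\db v'$, where $v'$ has length less than $q$;
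\item[$-$] a product of two $1$-forms and of factors $s^{-1}$ or $v'$. Each $1$-form is $\partial v'$, $\db v'$, or a Lie derivative (of order zero or more) of $\Phi$ or $\Phi^*$. Each $v'$ either has length less than $q$ or equals $v$.
\end{itemize}
We pull this equation back by the flow of $V$ and subtract the original one. Replacing the pulled back Laplacian of $v_t$ by $\Delta v_t$ produces an error $O(|t|m^{\alpha-2})$. In $f_t-f$ we change one factor at a time. If the factor is a coefficient or involves a derivative of length less than $q$, its $V$-derivative is controlled by Assumption \ref{ass}, by \eqref{eq:Phi} or by the induction hypothesis. The contribution is then $O(|t|m^{\alpha-2})$. The remaining contributions contain $v_t-v$ or its gradient. Hence, for small $t$,
\begin{equation}\label{eq:diff}
|\Delta(v_t-v)|\le C\big(|t|m^{\alpha-2}+m^{\alpha-1}|\nabla(v_t-v)|+m^{2\alpha-2}|v_t-v|\big).
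\end{equation}

\emph{Step 2. Iteration.} Suppose that $|v_t-v|\le C|t|^\kappa$ for some $\kappa\le1$. By Lemma \ref{L:holder}, this holds for $\kappa=\alpha$. Set $u=|t|^{-\kappa}(v_t-v)$. By \eqref{eq:diff} and interior $W^{2,p}$ estimates on Whitney balls, $|\nabla u|\le C/m$. Inserting this bound in \eqref{eq:diff} gives $|\Delta u|\le Cm^{\alpha-2}$, uniformly in $t$. For each fixed $t$, the function $m^{1-\alpha}|\nabla u|$ is bounded. So Proposition \ref{P:linear} applies to the entries of $u$ and gives
\begin{equation}\label{eq:unif}
|\nabla u|\le Cm^{\alpha-1},\qquad\text{uniformly in }t.
\end{equation}
By Lemma \ref{L:holder}, $u$ is bounded in $C^{0,\alpha}$, and in particular along the flow lines of $V$.

We now use \cite[Lemma 5.6]{CC}: if a bounded function of one variable has difference quotients of exponent $\kappa$ that are uniformly bounded in $C^{0,\alpha}$, then it is $C^{0,\kappa+\alpha}$ when $\kappa+\alpha<1$, and Lipschitz when $\kappa+\alpha>1$, with uniform bounds. Applied to $t\mapsto v_t(z)$, this improves $\kappa$ to $\min\{\kappa+\alpha,1\}$. After finitely many steps $\kappa=1$.

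\emph{Step 3. Conclusion.} Letting $t\to0$, we find that $\nabla_Vv$ is bounded and satisfies \eqref{eq:unif}. The equation of Step 1 for $\nabla_Vv$ is linear in $\nabla_Vv$. On rescaled Whitney balls, its coefficients and its right hand side are bounded in every $C^k$. Thus the Schauder estimates give $|\nabla^k\nabla_Vv|\le C_km^{-k}$. By \eqref{eq:unif} and \eqref{eq:interp}, $\nabla_Vv$ has positive order.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\gamma=\gamma_*$ if $\omega$ is orthogonal, and $\gamma=\gamma_0$ otherwise. Fix $\alpha<\alpha''<\alpha'<\gamma$. The bounds on $s$ and $s^{-1}$ are in Lemma \ref{L:bounded}. By Lemmas \ref{L:sharp} and \ref{L:holder}, $s\in C^{0,\alpha'}$, and $|s_{jk}|\le Cy_i^{\alpha'}$ when $\mu_i^{jk}\ne0$.

We work in the coordinates $(x,\log y,\varphi)$ and in a parallel frame. By Lemma \ref{L:conormal}, all derivatives of $s$ are bounded in these coordinates, and each $y_i$ varies by a bounded factor on balls of fixed radius.

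Let $V$ be normal to $D_i$. The bounds above give $|s_t-s|\le Cy_i^{\alpha'}$ for $|t|$ less than a fixed constant. Applying \eqref{eq:interp} in the variable $t$, we get $|\nabla_Vs|\le Cy_i^{\alpha''}$. Applying it to $\nabla_Vs$ in all the variables, we get \eqref{eq:main1}. Consequently every derivative $v$ satisfies $|\nabla v|\le Cm^{\alpha-1}$. Lemma \ref{L:holder} then shows that $v\in C^{0,\alpha}(U_\rho)$, and that $v_{jk}$ vanishes on $D_i$ if $\mu_i^{jk}\ne0$. This proves $i)$ and the first claim in $ii)$.

Finally, let $\omega$ be orthogonal and $0\le\theta<\theta'<1$. The pair $(\theta',\alpha)$ is admissible for $\alpha$ small, so Lemmas \ref{L:sharp} and \ref{L:holder} give $|s_{jk}|\le Cy^{\theta'\nu^{jk}}$. By \eqref{eq:interp}, $|v_{jk}|\le Cy^{\theta\nu^{jk}}$, which is \eqref{eq:main2}.
\end{proof}

\section{Curvature estimates and some simple examples}\label{S:appl}

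\subsection{An application to curvature and Chern forms}

A form has \emph{Poincar\'e growth} if it is bounded near $D$ with respect to the metric $|dx|^2+\sum_i|dw_i|^2/(|w_i|\log|w_i|)^2$. By \cite[Propositions 1.1 and 1.2]{Mum}, such a form is locally integrable. If its differential also has Poincar\'e growth, then taking the differential commutes with extension by zero as a current. Let $m_2$ be the second smallest of the numbers $y_1,\dots,y_n,1$.

\begin{Corollary}[Curvature estimates]\label{cor}
In the setting of Theorem \ref{thm1}, let $\alpha\in(0,\gamma)$ and $\rho<1$.
\begin{enumerate}
\item[$i)$] For $V,W\in\V$, $F_h(V,W)$ is bounded in $U_\rho^*$, and $|F_h(V,W)|\le Cy_i^\alpha$ if $V$ or $W$ is normal to $D_i$. In particular, $h$ is acceptable.
\item[$ii)$] The form $\mathcal F=F_h+[\Phi,\Phi^{*h}]$ satisfies $|\mathcal F|\le Cm^{\alpha-1}m_2^{-1}$ in $U_\rho^*$. In particular, $\mathcal F\in L^p(U_\rho^*,\omega)$ for every $p<4/(2-\alpha)$.
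\item[$iii)$] The Chern character forms of $h$ extend by zero to closed currents. On a compact manifold, their cohomology classes agree with those of any other metric that satisfies the conclusions of Theorem \ref{thm1}, $i)$ in the same charts.
\end{enumerate}
\end{Corollary}

\begin{proof}
$i)$ The complex structure sends each field in $\V$ to a constant multiple of another one, and it preserves the property of being normal to $D_i$. So the bounds follow from $F_h=\db(s^{-1}\partial s)$ and \eqref{eq:main1}. They imply Poincar\'e growth, because $\min\{y_i,y_j\}^\alpha\le(y_iy_j)^{\alpha/2}$.

$ii)$ By the bounds on $\Phi(V)$ in Section \ref{S:ff}, $\mathcal F$ also satisfies the estimates in $i)$. Assume that $y_1=m$, and use the coframe $dx_a$, $y_i\,dw_i/w_i$, which is orthonormal for $\omega_\beta$ up to constant factors. The components of $\mathcal F$ with exactly one index in the direction $w_1$ are bounded by $Cm^{\alpha-1}m_2^{-1}$. Those with no such index are bounded by $Cm_2^{\alpha-2}\le Cm^{\alpha-1}m_2^{-1}$. The remaining component is expressed in terms of the others by \eqref{eq:HE}. For the integrability, note that $p(2-\alpha)<4$ implies $p(1-\alpha)<2$, and so
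\[
\int_0^1\int_0^{t_2}t_1^{p(\alpha-1)}t_2^{-p}\,t_1t_2\,dt_1\,dt_2<\infty .
\]

$iii)$ The forms $\tr F_h^k$ are closed off $D$ and have Poincar\'e growth, so they define closed currents. Let $h'=h_0s'$ be a second metric. By \eqref{eq:main1}, the forms $s^{-1}\partial s$ and $s'^{-1}\partial s'$ have Poincar\'e growth, and so do their exterior covariant derivatives. Hence the difference $a$ of the two Chern connections, and the curvatures $F_t$ of the connections on the segment joining them, have Poincar\'e growth. The same is then true of the global form $T=k\int_0^1\tr(a\wedge F_t^{k-1})\,dt$. Therefore $dT=\tr F_{h'}^k-\tr F_h^k$ holds in the sense of currents.
\end{proof}

\subsection{Sharpness and the role of orthogonality}

We conclude with examples built from two-valued harmonic functions. The behaviour of the corresponding eigenvalues when branch points collide is studied, on $S^2$, in \cite{TW}.

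\begin{Proposition}\label{prop:ex}
Let $N=r=2$, $\beta_i=1$, $\Phi=0$, $c=0$, and let $\lambda_i^1=1/2$ and $\lambda_i^2=0$ for all $i$, so that $\gamma_*=1/2$.
\begin{enumerate}
\item[$i)$] Let $\omega$ be Euclidean. For $n=1$, there is an adapted solution such that $s\notin C^{0,\alpha}$ for $\alpha>1/2$ and $|F_h|$ is comparable to $|w_1|^{-1/2}$. For $n=2$, there is one for which \eqref{eq:main2} fails for every $\theta>1$.
\item[$ii)$] Let $n=2$ and $\delta>0$. There are a K\"ahler metric $\omega$ with constant coefficients and an adapted solution such that $s\notin C^{0,\delta}$ and $F_h\notin L^{2+\delta}$ near the origin.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $u$ be a locally bounded, real, two-valued function that changes sign around each $D_i$. In the parallel frame $(w_1\cdots w_n)^{-1/2}e_1$, $e_2$, set
\[
s=\exp(uS)=\begin{pmatrix}\cosh u&\sinh u\\ \sinh u&\cosh u\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
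\]
This defines an adapted metric with $F_h=(\db\partial u)S$. It solves \eqref{eq:HE} exactly when $u$ is harmonic. For $i)$, take $u=\operatorname{Re}(\bar x\,w_1^{1/2})$ if $n=1$, and $u=\operatorname{Re}(w_1^{1/2}\bar w_2^{1/2})$ if $n=2$.

For $ii)$, consider Euclidean $\C^2$ with coordinates $\zeta$, and let $w_1=\zeta_1$, $w_2=\zeta_1-\eps\zeta_2$. The divisor meets $S^3$ in two great circles. Let $\Lambda_\eps$ be the infimum of the Rayleigh quotient on $S^3$ among two-valued functions with compact support off these circles. The inequality on circles used in Lemma \ref{L:scale} gives a Hardy inequality near them. So the infimum is attained in the energy completion, and it is positive. The modulus of a minimizer is a subsolution, hence it is bounded.

We claim that $\Lambda_\eps\to0$ as $\eps\to0$. The circle $\{\zeta_1=0\}$ has zero capacity, so there are cutoff functions that vanish in a tube around it and have arbitrarily small Rayleigh quotient. For $\eps$ small, the tube contains both circles. Outside the tube the holonomy is $(-1)^2=1$, so the cutoff is a competitor. This proves the claim.

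Extending a minimizer homogeneously, we obtain a two-valued harmonic function $u\not\equiv0$ of degree $\kappa>0$, where $\kappa(\kappa+2)=\Lambda_\eps$. Take $\eps$ so small that $\kappa<\min\{1/2,\delta\}$ and $4/(2-\kappa)<2+\delta$. Then $s\notin C^{0,\delta}$. Since $\db\partial u$ is homogeneous of degree $\kappa-2$, we also have $F_h\notin L^{2+\delta}$, unless $\db\partial u\equiv0$.

In that case $f=\sum_a\zeta_a\partial u/\partial\zeta_a$ would be holomorphic, two-valued and homogeneous of degree $\kappa$, with $2\operatorname{Re}f=\kappa u$. Then $\cosh f$ would be single valued and locally bounded, hence entire. But $\cosh f(t\zeta)=\cosh(t^\kappa f(\zeta))$ for $t>0$, and since $2\kappa<1$ this is differentiable at $t=0$ only if $f(\zeta)=0$. Thus $u\equiv0$, a contradiction.
\end{proof}

\end{document}
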